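\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\E{\mathcal E}
\newcommand\La{\Lambda}
\newcommand\PG{P\Gamma}
\newcommand\D{\mathcal D}
\newcommand\Pe{\mathcal P}
\newcommand\Hp{\mathbb H}
\newcommand\PP{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\w{\omega}
\newcommand\bs{\backslash}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Periods of cyclic cubic surfaces via three cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The period map of Allcock, Carlson and Toledo sends a smooth cubic surface to a point of a four-dimensional ball quotient. For a cyclic triple cover of $\PP^2$ branched along a smooth cubic curve, Bolbachan expressed this point through the period of the curve. We give a short direct proof of his formula. It consists of one intersection number on a cubic threefold and one change of basis in a hermitian lattice. His description of the periods of surfaces with $54$ automorphisms then follows.
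\end{abstract}

\section{Introduction}
\label{sec:intro}

Put $\w=e^{2\pi i/3}$, $\theta=\w-\w^2$ and $\E=\Z[\w]$. A smooth cubic surface $S\subset\PP^3$ with equation $F(x,y,z,s)=0$ determines a smooth cubic threefold $T\subset\PP^4$ with equation $t^3+F=0$. Let $\sigma$ be the automorphism of $T$ that multiplies $t$ by $\w$. As $T/\sigma=\PP^3$, the operator $\sigma^*$ fixes no non-zero class in $H^3(T,\C)$. This space is therefore the sum of the eigenspaces $H^3_\w$ and $H^3_{\w^2}$. We equip it with the hermitian form
$$(\varphi,\psi)=\theta\int_T\varphi\wedge\overline\psi .$$

Let $\La(T)$ be the image of $H^3(T,\Z)$ under the projection to $H^3_{\w^2}$. It is an $\E$-submodule of this complex vector space.\footnote{Thus $\w$ acts on $H^3(T,\Z)$ as $(\sigma^*)^{-1}$. See \cite[Sections 2.3, 2.4]{CT} for this convention and the correction to \cite[(2.2)]{ACT}.} By \cite[(2.2)--(2.7)]{ACT}, the subspace $H^{2,1}_{\w^2}$ is a negative line, and $\La(T)$ is isometric to the lattice $\La=\E^5$ with the form
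$$(a,b)=-a_1\bar b_1+a_2\bar b_2+a_3\bar b_3+a_4\bar b_4+a_5\bar b_5 .$$
The \emph{norm} of a vector $a$ is $(a,a)$. We write $\Gamma$ for the isometry group of $\La$ and $\PG$ for its quotient by the units of $\E$. Let $\D$ be the ball of negative lines in $\La\otimes_\E\C$, and let $\D'\subset\D$ consist of the lines orthogonal to no vector of norm $1$ in $\La$.

A \emph{framing} of $S$ is an isometry $r\colon\La(T)\to\La$, taken up to a unit. The \emph{period} of the framed surface is the point $\Pe'(S,r)=r(H^{2,1}_{\w^2})\in\D$. Its class modulo $\PG$ is denoted by $\Pe(S)$. We shall use two statements from \cite[Theorem 2.20]{ACT}.
\begin{enumerate}
\item[(A)] The period of every framed smooth cubic surface lies in $\D'$.
\item[(B)] The map $\Pe$ is an isomorphism of orbifolds from the moduli space of smooth cubic surfaces to $\PG\bs\D'$. In particular, it is bijective on isomorphism classes, and the stabilizer of $\Pe'(S,r)$ in $\PG$ is isomorphic to $\Aut(S)$.
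\end{enumerate}
The formula for the periods will need only (A). This statement reflects the fact that the intermediate Jacobian of $T$ is indecomposable as a principally polarized abelian variety \cite{CG}.

\section{Statement of the main result}

Consider the vectors
$$v_1=(-\theta,\w^2,\w^2,\w^2,0),\qquad v_2=(1,0,0,0,1)$$
of $\La$. Both have norm $0$, and $(v_1,v_2)=\theta$. For $\tau$ in the upper half-plane $\Hp$, the vector $\tau v_1+v_2$ has norm $-2\sqrt3\operatorname{Im}\tau$, so it spans a line $j_0(\tau)\in\D$.

Let $G\subset GL_3(\C)$ be the group of order $54$ generated by $\operatorname{diag}(1,\w,\w^2)$ and the permutation matrices. Write $\D'_G$ for the locus in $\D'$ where the stabilizer in $\PG$ is isomorphic to $G$. Write $\Hp'$ for $\Hp$ with the $PSL_2(\Z)$-orbits of $i$ and $\w$ removed.

\begin{theorem}[Bolbachan \cite{B}]
\label{th:bijection}
The map $j_0$ descends to a bijection
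$$PSL_2(\Z)\bs\Hp'\longrightarrow\PG\bs\D'_G .$$
\end{theorem}

The main result identifies the surface whose period is $j_0(\tau)$. Let $g_2(\tau)$ and $g_3(\tau)$ be the Weierstrass invariants of the lattice $\Z\tau+\Z$, and put
\begin{gather*}
P_\tau=y^2z-4x^3+g_2(\tau)xz^2+g_3(\tau)z^3,\\
E_\tau=\{P_\tau=0\}\subset\PP^2,\qquad X_\tau=\{s^3+P_\tau=0\}\subset\PP^3 .
\end{gather*}
Parallel transport over $\Hp$ extends a framing $q$ of $X_i$ to framings $r_q(\tau)$ of all the surfaces $X_\tau$. Put $\Pe'_q(\tau)=\Pe'(X_\tau,r_q(\tau))$.

\begin{theorem}[Bolbachan \cite{B}]
\label{th:formula}
For every framing $q$ of $X_i$ there exists $g\in\PG$ such that
$$\Pe'_q(\tau)=g(j_0(\tau))\qquad\text{for all }\tau\in\Hp .$$
In particular, $\Pe(X_\tau)$ is the class of $j_0(\tau)$ modulo $\PG$.
\end{theorem}

This theorem answers a question of Carlson and Toledo \cite{CT}. The only earlier proof known to us is the one in \cite{B}. That proof locates $\D'_G$ by means of (B), the classification of automorphisms of cubic surfaces, and the discriminant forms of two auxiliary lattices. It then computes a normalizer in $\PG$, treats the two special surfaces of the family, and identifies the period map by the rigidity of $\PP^1\setminus\{0,1,\infty\}$.

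Our proof needs none of these steps. The threefold of $X_\tau$ contains three cones over $E_\tau$. They carry the standard basis of $H^1(E_\tau,\Z)$ to two vectors $u_1,u_2\in\La$, and the holomorphic differential to the period $\tau u_1+u_2$ (Section \ref{sec:cones}). It remains to find a standard basis of $\La$ in which $u_1,u_2$ have the coordinates of $v_1,v_2$ (Section \ref{sec:lattices}). In Section \ref{sec:modular} we deduce Theorem \ref{th:bijection} from Theorem \ref{th:formula}.

The cones are not new. Roulleau studied them on these same threefolds and showed that the intermediate Jacobian is isogenous to $E_\tau^2\times E_\w^3$; see \cite[Section 4]{R1} and \cite[Section 2]{R2}. In computing the period lattice of the Fermat cubic threefold in \cite{R2}, he also uses indecomposability to discard a candidate lattice, much as we use (A). The two copies of $H^1(E_\tau,\mathbb Q)$ in $H^3(T,\mathbb Q)$ are an instance of the construction of Shioda and Katsura \cite{SK}; see \cite[Section 3]{GI}. The factor $-2$ in \eqref{eq:intersection} below corresponds to the polarization of type $(2)$ in \cite[Section 1]{CZ}. What we add is the observation that the integral form of this construction, together with Proposition \ref{prop:pair}, gives the framed period map.

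\section{Hermitian lattices}
\label{sec:lattices}

A \emph{hermitian lattice} is a free $\E$-module of finite rank with an $\E$-valued hermitian form, linear in the first argument. It is \emph{unimodular} if its Gram determinant is $\pm1$. A unimodular sublattice of a unimodular lattice is an orthogonal summand, and its complement is unimodular. Recall also that $\theta$ is prime, $\E/\theta\E=\F_3$, and $\w\equiv1\pmod\theta$.

The following lemma is classical; we include Hermite's argument.

\begin{lemma}
\label{lemma:definite}
A positive definite unimodular hermitian lattice of rank $n\le3$ has an orthonormal basis.
\end{lemma}

\begin{proof}
Let $R$ be a free $\E$-module of rank $n$ with a positive definite complex-valued hermitian form. Choose a non-zero $e\in R$ of least norm $m$. The projection $R'$ of $R$ to $e^\perp$ has rank $n-1$, and $\det R=m\det R'$. Every complex number is within $1/\sqrt3$ of $\E$, so each $x\in R'$ lifts to a vector $x+ae\in R$ with $|a|^2\le1/3$. Hence non-zero vectors of $R'$ have norm at least $2m/3$. By induction, $\det R\ge(2/3)^{n(n-1)/2}m^n$.

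For the lattice in the statement this gives $m\le3/2$, so $m=1$. Split off $\E e$ and repeat.
\end{proof}

The substitutions in the next proof come from the usual isometries fixing a null vector; compare \cite{A}.

\begin{proposition}
\label{prop:pair}
Let $u_1,u_2\in\La$ satisfy
\begin{equation}
\label{eq:gram}
(u_1,u_1)=(u_2,u_2)=0,\qquad (u_1,u_2)=\theta .
\end{equation}
Assume that no vector of norm $1$ in $\La$ is orthogonal to both. Then $u_1=gv_1$ and $u_2=gv_2$ for some $g\in\Gamma$.
\end{proposition}

\begin{proof}
We must find a basis $e_1,\dots,e_5$ of $\La$ with Gram matrix $\operatorname{diag}(-1,1,1,1,1)$ such that
\begin{equation}
\label{eq:goal}
u_1=-\theta e_1+\w^2(e_2+e_3+e_4),\qquad u_2=e_1+e_5 .
\end{equation}

Write $u_2=du$ with $d\in\E$ and $u$ primitive, and choose $u'\in\La$ with $(u,u')=1$. The span of $u,u'$ has determinant $-1$, so its complement is unimodular and positive definite of rank $3$. Lemma \ref{lemma:definite} gives an orthonormal triple $e_2,e_3,e_4$ in $u^\perp$. A substitution
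$$e_k\mapsto\varepsilon e_k+au\qquad(\varepsilon\in\E^\times,\ a\in\E)$$
produces another orthonormal triple in $u^\perp$. It replaces the number $b_k=(u_1,e_k)$ by $\bar\varepsilon b_k+\bar a(u_1,u)$. By assumption the result is never $0$, so $(u_1,u)$ divides none of the $b_k$. In particular, $(u_1,u)$ is not a unit. Since $\bar d(u_1,u)=\theta$ is prime, $d$ is a unit, and we may take $u=u_2$. Now $b_k\equiv\pm1\pmod\theta$, so suitable substitutions give
$$b_2=b_3=b_4=\w^2 .$$
For any such triple, the vector $p=\w^2(e_2+e_3+e_4)-u_1$ satisfies
\begin{equation}
\label{eq:p}
p\perp e_2,e_3,e_4,\qquad (p,p)=-3,\qquad (p,u_2)=-\theta .
\end{equation}

Next we make $p$ divisible by $\theta$. Both $p$ and $u_2$ lie in the unimodular lattice $U=\langle e_2,e_3,e_4\rangle^\perp$ of rank $2$. In the nondegenerate plane $U/\theta U$ over $\F_3$, the vector $u_2$ is non-zero and isotropic, so it spans its own orthogonal complement. Thus $p\equiv nu_2\pmod{\theta\La}$ for some $n\in\{0,1,2\}$. The substitution $e_2\mapsto\w e_2-u_2$ preserves $b_2$, because $\bar\w\w^2-\theta=\w^2$. Modulo $\theta\La$, it replaces $p$ by $p-u_2$. After applying it $n$ times we have $p=\theta e_1$ with $e_1\in\La$.

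By \eqref{eq:p}, $(e_1,e_1)=(e_1,u_2)=-1$. Put $e_5=u_2-e_1$. Then \eqref{eq:goal} holds, and $e_1,\dots,e_5$ have the required Gram matrix. Its determinant is $-1$, so they form a basis of $\La$.
\end{proof}

\section{Three cones}
\label{sec:cones}

Fix $\tau$, and let $T=\{t^3+s^3+P_\tau=0\}$ be the threefold of $X_\tau$. We identify $E=E_\tau$ with the curve $s=t=0$ on $T$. For $k\in\Z/3\Z$, the hyperplane section
$$C_k=T\cap\{t+\w^ks=0\}$$
is given in its hyperplane by $P_\tau(x,y,z)=0$. So it is a cone over $E$, and $\sigma(C_k)=C_{k+1}$.

Blowing up the vertex of $C_0$ gives a ruled surface $\pi\colon Y\to E$ and a map $f_0\colon Y\to T$. Put $f_k=\sigma^k\circ f_0$ and
$$c_k=f_{k*}\pi^*\colon H^1(E,\C)\to H^3(T,\C),\qquad
\kappa=\frac13\sum_k\w^{-k}c_k ,$$
where $f_{k*}$ is the Gysin map. In terms of cycles, $c_k$ takes a loop on $E$ to the union of the lines of $C_k$ that meet it.

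\begin{proposition}
\label{prop:cones}
The map $\kappa$ has the following properties:
\begin{enumerate}
\item It takes $H^1(E,\Z)$ into $\La(T)$ and $H^{1,0}(E)$ into $H^{2,1}_{\w^2}$.
\item For all $\alpha,\beta\in H^1(E,\C)$ we have $(\kappa\alpha,\kappa\beta)=-\theta\int_E\alpha\wedge\bar\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}
\item We have $\sigma^*c_k=c_{k-1}$, so $\kappa$ is $c_0$ followed by the projection to $H^3_{\w^2}$. The map $c_0$ preserves integral classes and raises Hodge types by $(1,1)$. The projection preserves Hodge types.

\item We claim that
\begin{equation}
\label{eq:intersection}
\int_Tc_k\alpha\wedge c_l\beta=
\begin{cases}
\phantom{-2}\int_E\alpha\wedge\beta,& k\ne l,\\[2pt]
-2\int_E\alpha\wedge\beta,& k=l.
\end{cases}
\end{equation}
Let $k\ne l$. Then $C_k\cap C_l=E$, and this curve avoids the vertices. Since $E$ is a smooth plane curve, near each of its points the affine coordinates $s,t$ are part of a system of local coordinates on $T$. Hence the two cones meet transversally. The fibre product of $f_k$ and $f_l$ is therefore $E$, embedded in each copy of $Y$ as the section $\iota\colon E\to Y$ given by $s=t=0$. Transversality gives $f_k^*f_{l*}=\iota_*\iota^*$. By the projection formula,
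$$\int_Tc_k\alpha\wedge c_l\beta
=\int_Y\pi^*\alpha\wedge\iota_*\iota^*\pi^*\beta
=\int_E\alpha\wedge\beta .$$
The class $(c_0+c_1+c_2)\beta$ is fixed by $\sigma^*$, so it is zero. This gives the case $k=l$.

The maps $c_k$ commute with complex conjugation, so \eqref{eq:intersection} yields
\[
(\kappa\alpha,\kappa\beta)
=\frac\theta9\sum_{k,l}\w^{l-k}(1-3\delta_{kl})\int_E\alpha\wedge\bar\beta
=-\theta\int_E\alpha\wedge\bar\beta .\qedhere
\]
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:formula}]
The Weierstrass parametrization identifies $E_\tau$ with $\C/(\Z\tau+\Z)$. Write the coordinate on $\C$ as $\zeta=\tau\xi_1+\xi_2$ with $\xi_1,\xi_2$ real. The classes $d\xi_1,d\xi_2$ form a basis of $H^1(E_\tau,\Z)$ that is invariant under parallel transport, and
$$d\zeta=\tau\,d\xi_1+d\xi_2,\qquad\int_{E_\tau}d\xi_1\wedge d\xi_2=-1 .$$

Choose an isometry representing $q$, and represent $r_q(\tau)$ by its parallel transport. As $\tau$ varies, $E$, $Y$ and $T$ form smooth proper families over $\Hp$, and $\pi$ and $f_k$ are maps of families. So $\kappa$ commutes with parallel transport, and the vectors
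$$u_1=r_q(\tau)(\kappa\,d\xi_1),\qquad u_2=r_q(\tau)(\kappa\,d\xi_2)$$
do not depend on $\tau$. By Proposition \ref{prop:cones} they lie in $\La$ and satisfy \eqref{eq:gram}. In particular, they are linearly independent over $\C$. Hence $\kappa\,d\zeta$ is a non-zero element of the line $H^{2,1}_{\w^2}$, and
$$\Pe'_q(\tau)=\C\,(\tau u_1+u_2)\qquad\text{for all }\tau\in\Hp .$$
A vector of norm $1$ orthogonal to $u_1$ and $u_2$ would be orthogonal to this line, contrary to (A). So Proposition \ref{prop:pair} gives $g\in\Gamma$ with $\tau u_1+u_2=g(\tau v_1+v_2)$ for all $\tau$.
\end{proof}

\begin{remark}
The surface $X_\w$ is isomorphic to the Fermat cubic, and $\w v_1+v_2=(2-\bar\w,1,1,1,1)$. This is the vector found for that surface in \cite[Section 11]{ACT}.
\end{remark}

\section{Modular variety}
\label{sec:modular}

To deduce Theorem \ref{th:bijection}, we need to know which surfaces have automorphism group $G$. The answer is classical (see \cite[Section 9.5]{D}), and we prove it here without the classification. We use that a smooth cubic surface is anticanonically embedded, so that isomorphisms between such surfaces are projective.

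\begin{lemma}
\label{lemma:cyclic}
The surfaces $X_\tau$ have the following properties:
\begin{enumerate}
\item Every smooth cubic surface $S$ with a faithful action of $G$ is isomorphic to some $X_\tau$.
\item If $\tau\in\Hp'$, then every isomorphism $X_{\tau'}\to X_\tau$ preserves the point $o=(0:0:0:1)$ and the plane $s=0$.
\item The group $\Aut(X_\tau)$ is isomorphic to $G$ exactly when $\tau\in\Hp'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item The non-abelian group $G\cap SL_3(\C)$ of order $27$ acts faithfully on the space $H^0(S,-K_S)$ of linear forms. This representation must be a sum of irreducible ones of dimensions $3$ and $1$. The centre of the group has order $3$ and equals the commutator subgroup. So it acts trivially on the second summand and faithfully, by scalars, on the first. Thus in suitable coordinates $S$ is invariant under $(x:y:z:s)\mapsto(x:y:z:\w s)$.

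The equation of $S$ is an eigenvector of this substitution and is not divisible by $s$. Hence it has the form $as^3+P(x,y,z)$. Since $S$ is smooth, $a\ne0$ and the curve $P=0$ is smooth. Now rescale $s$ and put $P$ in Weierstrass form.

\item Put $F=s^3+P_\tau$. The polar quadric of $o$ with respect to either surface is the double plane $s^2=0$. So it suffices to show that $\partial_vF$ is not the square of a linear form for any other point $[v]\in\PP^3$.

Suppose that it is. Setting $s=0$ and changing the coordinates $x,y,z$, we get $\partial P_\tau/\partial x=\ell^2$ with $\ell$ linear in $x,y,z$. If $\ell$ does not involve $x$, then $P_\tau$ has degree at most $1$ in $x$, and $E_\tau$ is singular at $(1:0:0)$. Otherwise $\ell,y,z$ are coordinates and $P_\tau=c\ell^3+Q(y,z)$. Then $\ell\mapsto\w\ell$ is an automorphism of $E_\tau$ of order $3$ with a fixed point. This is impossible for $\tau\in\Hp'$.

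\item The automorphisms of $X_\tau$ preserving $o$ and the plane $s=0$ form the group
$$N=\{B\in GL_3(\C)\mid P_\tau\circ B=P_\tau\}.$$
Writing $P_\tau$ in Hesse form $x^3+y^3+z^3+\lambda xyz$ shows that $N$ contains a copy of $G$. The group $N$ maps onto the group of projective automorphisms of $E_\tau$, with kernel of order $3$. These automorphisms are the maps $\zeta\mapsto\varepsilon\zeta+b$ with $\varepsilon\in\Aut(E_\tau,0)$ and $b$ a $3$-torsion point. Hence $|N|=27\,|\Aut(E_\tau,0)|$.

If $\tau\notin\Hp'$, this number exceeds $54$. If $\tau\in\Hp'$, it equals $54$, and the second statement gives $\Aut(X_\tau)=N\simeq G$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bijection}]
Points of $\Hp'$ in the same $PSL_2(\Z)$-orbit give projectively equivalent curves, and hence isomorphic surfaces. Conversely, by Lemma \ref{lemma:cyclic}(2), an isomorphism $X_{\tau'}\to X_\tau$ with $\tau\in\Hp'$ restricts to an isomorphism $E_{\tau'}\to E_\tau$. With the other two parts of the lemma, this shows that $\tau\mapsto X_\tau$ is a bijection from $PSL_2(\Z)\bs\Hp'$ to the set of isomorphism classes of smooth cubic surfaces with automorphism group $G$. By (B), the map $\Pe$ takes this set bijectively onto $\PG\bs\D'_G$. By Theorem \ref{th:formula}, the composite bijection is induced by $j_0$.
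\end{proof}

\end{document}
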